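\documentclass[11pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}_1}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}

\title{Infinite memory imitation models on arbitrary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
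\maketitle

\begin{abstract}
In an imitation model each symbol is a noisy copy of the symbol at a
random earlier time. De Santis and Piccioni characterized uniqueness of
the compatible law for finite alphabets. We describe all compatible
laws, on any standard Borel alphabet and for any lag distribution, by
means of a linear equation for single-site marginals. For countable
alphabets we obtain necessary and sufficient conditions for existence
and for uniqueness, both among all laws and among stationary ones.
Irreducibility, aperiodicity and positive recurrence do not imply
uniqueness, and no Borel condition on the transition matrices is
equivalent to it.
\end{abstract}

\medskip\noindent\textbf{keywords:} Chains with complete connections,
Entrance laws, Coalescing random walks.

\section{Introduction and main definitions}

We consider two-sided random sequences in which the law of each symbol
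depends on all the earlier ones. The alphabet $G$ is a standard Borel
space, and $\cM(G)$ is the set of probability measures on it. A
\emph{transition kernel} is a measurable map
$\bw_{-\infty}^{-1}\mapsto p(\cdot|\bw_{-\infty}^{-1})$ from
$G^{-\N_+}$ to $\cM(G)$. Let $\cF_n$ be the $\sigma$-field on $G^\Z$
generated by the coordinates $x_m$, $m\le n$. A law $\mu$ on $G^\Z$ is
\emph{compatible} with $p$ if, for all $n\in\Z$ and Borel $B\subset G$,
\begin{equation}\label{compat}
\mu(x_n\in B\,|\,\cF_{n-1})=p(B|x_{n-1},x_{n-2},\ldots)\quad\text{a.s.}
\end{equation}
The compatible laws, stationary or not, form a convex set $\cG(p)$.
\emph{Uniqueness} means that this set has exactly one element.

One may also fix a \emph{boundary condition} $\bw\in G^\Z$ and an
instant $r$, and let $\bX^{r,\bw}$ agree with $\bw$ up to $r$ and evolve
according to $p$ afterwards. We write $\gamma_r(\bw,\cdot)$ for the law
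of this process. Then $\mu\in\cG(p)$ if and only if $\gamma_r$ is a
version of $\mu(\cdot|\cF_r)$ for every $r$. When $G$ is infinite, the
laws $\gamma_r(\bw,\cdot)$ need not have limit points as
$r\to-\infty$, and $\cG(p)$ can be empty.

Even for finite $G$, continuity and positivity of $p$ do not give
uniqueness \cite{BK}. The general criteria available for countable $G$
are sufficient conditions which restrict the influence of the remote
past. Examples are the regeneration scheme of \cite{CFF} and the square
summability conditions of \cite{JOP}. Kernels with forbidden transitions
have recently been treated along these two lines, in \cite{DLL} (for
finite $G$) and in \cite{GGT} respectively.

Exact answers are possible for \emph{imitation kernels}
\begin{equation}\label{kern}
p(\cdot|\bw_{-\infty}^{-1})=\sum_{k\in\cA}\theta_kP_{(k)}(w_{-k},\cdot),
\end{equation}
where $\theta$ is a probability distribution with support
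$\cA\subset\N_+$ and each $P_{(k)}$ is a Markov kernel on $G$. We follow
the terminology of De Santis and Piccioni \cite{DP}, whose results are
quoted with the numbering of the arXiv version. Thus $k\mapsto P_{(k)}$
is a \emph{$G$-stochastic function}, and
$\hat P=\sum_k\theta_kP_{(k)}$. For a \emph{word}
$\ba=(a_1,\ldots,a_m)\in\cA^m$ we put
$P_\ba=P_{(a_m)}\cdots P_{(a_1)}$ and
$\theta_\ba=\theta_{a_1}\cdots\theta_{a_m}$, and we call
$s(\ba)=a_1+\cdots+a_m$ its \emph{depth}. Throughout we assume
$\gcd\cA=1$. As explained at the end of Section \ref{sec2}, this is no
restriction for existence and uniqueness. In statistics, kernels of this
form are known as mixture transition distribution models \cite{BR}.

The process $\bX^{r,\bw}$ is built as follows. Let $K_n\sim\theta$ and
$U_n$, uniform on $[0,1]$, be independent, for $n\in\Z$. Choose
measurable maps $f_{(k)}$ with $f_{(k)}(x,U_0)\sim P_{(k)}(x,\cdot)$ and
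set
$$
X_n^{r,\bw}=f_{(K_n)}(X_{n-K_n}^{r,\bw},U_n),\qquad n>r.
$$
A random $\bw$ is always taken independent of the $K_n$ and $U_n$. The
symbol at $n$ is inherited along the random walk $\cT^{(n)}$ given by
$T_0^{(n)}=n$ and $T_{l+1}^{(n)}=T_l^{(n)}-K_{T_l^{(n)}}$. We identify a
walk with its range, and denote by $V_r^{(n)}$ its first site in
$(-\infty,r]$. The distribution $\theta$ is \emph{coalescent} if any two
of these walks meet a.s. The renewal sequence of $\theta$ is
$u_j=\PP(-j\in\cT^{(0)})$, $j\in\Z$.

The main theorem of \cite{DP} (Theorems 2 and 4 there, extending
\cite{DPautor}) says that for finite $G$ uniqueness holds if and only if
there is a single closed class and it is aperiodic. Here periods are
measured by the depth of words, not by their length. For countable $G$,
only a sufficient condition of Doeblin type is given there. The
compatible laws in a case of non-uniqueness were classified by Hammond
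and Sheffield \cite[Proposition 1]{HS}, for two symbols and all
$P_{(k)}$ equal to the identity; see \cite{BGKS} for a population
version. Their dichotomy parallels that of the voter model \cite{HL}.
When $\cA=\{1\}$, compatible laws correspond to the entrance laws of a
Markov chain, studied by Cox \cite{Cox}. Kalikow \cite{Kal} exhibited a
non-stationary one for a positive recurrent chain.

In the present paper we remove the finiteness of $G$ from the theorem of
\cite{DP}, and we also determine $\cG(p)$ when uniqueness fails. No
assumption is made on the tail of $\theta$.

Section \ref{sec2} deals with an arbitrary alphabet. Let $\cE(p)$ be the
set of solutions in $\cM(G)^\Z$ of
$\lambda_n=\sum_k\theta_k\lambda_{n-k}P_{(k)}$. Theorem \ref{struct}
identifies $\cG(p)$ with $\cE(p)$ when $\theta$ is coalescent, and with
$\cM(\cE(p))$ when it is not.

In Section \ref{sec3} we analyse $\cE(p)$ for countable $G$. The tight
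solutions are mixtures of explicit periodic ones. Other solutions exist
exactly when symbols can descend from infinity through a sequence of
finite sets, which we call an \emph{open channel}.

Section \ref{sec4} contains the main result, Theorem \ref{main}:
\emph{for countable $G$, uniqueness holds if and only if $\hat P$ has
exactly one positive recurrent class, this class is aperiodic, and no
channel is open}. Stationary laws are classified in Theorem \ref{stat},
where channels play no role. That theorem also shows that the uniqueness
of the stationary law in the periodic case, asserted in
\cite[Corollary 1]{DP}, holds only for coalescent $\theta$.

One would like to drop the condition on channels, or to replace it by
something like a moment condition. In Section \ref{sec5} we prove that
this is impossible. For every $\theta$, uniqueness is a complete
coanalytic property of the matrices $P_{(k)}$, even when these are
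strictly positive and $\hat P$ is positive recurrent (Theorem
\ref{nonborel}).

Finally, Section \ref{sec6} gives a condition, much weaker than the
Doeblin hypothesis of \cite{DP}, under which uniqueness on an arbitrary
alphabet is decided by the invariant laws of a single Markov kernel
(Theorem \ref{overlap}). It covers every model with at least two lags
and $P_{(k)}$ independent of $k$.

\section{Entrance laws and uniqueness}\label{sec2}

For a sequence $\eta=(\eta_n,n\in\Z)$ of measures on $G$ with bounded
total variation, put
$$
(\cL\eta)_n=\sum_{k\in\cA}\theta_k\,\eta_{n-k}P_{(k)},\qquad
(S\eta)_n=\eta_{n-1}.
$$

\begin{definition}
An entrance law is a sequence $\lambda\in\cM(G)^\Z$ with
$\cL\lambda=\lambda$. The set of entrance laws is denoted by $\cE(p)$.
\end{definition}

The set $\cE(p)$ is Borel and invariant under $S$. Its constant elements
are the invariant laws of $\hat P$. By \eqref{compat}, the single-site
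marginals of a compatible law form an entrance law. By induction, if a
random $\bw$ has marginals $\lambda\in\cE(p)$, then so has
$\bX^{r,\bw}$.

For $\nu\in\cM(G)^\Z$ let $\pi_\nu=\bigotimes_n\nu_n$. For finite
$\Lambda\subset\Z$ let $\|\mu-\mu'\|_\Lambda$ be the supremum of
$|\mu(B)-\mu'(B)|$ over events $B$ depending on the coordinates in
$\Lambda$. For finite $V\subset\Z$ let $c(V)$ be the probability that
the walks $\cT^{(v)}$, $v\in V$, are not pairwise disjoint.

\begin{lemma}\label{decouple}
The value of $c(V)$ is unchanged if the walks are replaced by
independent ones. If $\bw$ has independent coordinates, the law of
$(X_v^{r,\bw},v\in V)$ is within total variation distance $c(V)$ of the
product of its marginals.
\end{lemma}

\begin{proof}
The variables $\xi_m=(K_m,U_m,w_m)$, $m\in\Z$, are independent. Take
independent copies $\xi^*$ and $\xi^v$, $v\in V$, of this sequence, and
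let $\tilde\cT^{(v)}$ be the walk from $v$ determined by $\xi^v$. Define
$\xi_m=\xi^v_m$, where $v$ is the largest element of $V$ such that
$m\in\tilde\cT^{(v)}$, and $\xi_m=\xi_m^*$ if there is none. The choice
at $m$ depends only on variables at sites larger than $m$, so $\xi$ has
the correct law.

If the $\tilde\cT^{(v)}$ are not pairwise disjoint, the rightmost site
shared by two of them is also shared by two walks of $\xi$. If they are
pairwise disjoint, they are the walks of $\xi$. Since $X_v^{r,\bw}$ is a
function of the $\xi_m$ along $\cT^{(v)}$, in the latter case it equals
the same function of $\xi^v$, for every $v\in V$.
\end{proof}

The next criterion is known (see \cite{HS,BGKS}); we recall its proof.

\begin{lemma}\label{coal}
The distribution $\theta$ is coalescent if and only if
$\sum_ju_j^2=\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{decouple},
\begin{equation}\label{cbound}
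c(\{v,v'\})\le\sum_{t\in\Z}u_{v-t}u_{v'-t}.
\end{equation}
If $\sum u_j^2<\infty$, this tends to zero as $|v-v'|\to\infty$.

Suppose $\sum u_j^2=\infty$. The common sites of two independent walks
from $0$ form a renewal process with renewal sequence $(u_j^2)$, so they
are a.s.\ infinitely many. Given $l\ge1$, choose $j$ with
$u_ju_{j+l}>0$, which is possible since $\gcd\cA=1$. Conditioning the
first walk to visit $-j$ and the second to visit $-j-l$, we see that
independent walks started at distance $l$ meet a.s.
\end{proof}

For finite $\Lambda$ and $r<\min\Lambda$, set
$\cV_r=\{V_r^{(n)}:n\in\Lambda\}$ and
$\delta_r(\Lambda)=\EE[c(\cV_r)]$.

\begin{lemma}\label{master}
We have $\delta_r(\Lambda)\to0$ as $r\to-\infty$. Let $s\le r$, let
$\bw$ have independent coordinates, and let $\mu'$ be the law of
$\bX^{s,\bw}$, with marginals $\nu$. Then
$$
\|\mu'-\pi_\nu\gamma_r\|_\Lambda\le\delta_r(\Lambda).
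$$
\end{lemma}

\begin{proof}
As $r\to-\infty$ the integer $|\cV_r|$ decreases to a limit $N$. The set
$\cV_r$ depends on the $K_m$ with $m>r$, and the walks issued from it
depend on those with $m\le r$. Hence
$\delta_r(\Lambda)=\PP(|\cV_r|>N)\to0$.

Now condition on $(K_m,U_m)_{m>r}$. This does not affect the law of
$(X_m^{s,\bw})_{m\le r}$, and makes $(X_n^{s,\bw},n\in\Lambda)$ a fixed
function of $(X_v^{s,\bw},v\in\cV_r)$. Replacing the latter vector by
one with independent coordinates and the same marginals produces
$\pi_\nu\gamma_r$. By Lemma \ref{decouple} the error is at most
$c(\cV_r)$.
\end{proof}

The proof of part 2 below develops the argument of \cite{HS}, which
combines backward martingales with a comparison to independent walks.

\begin{theorem}\label{struct}
Let $G$ be a standard Borel space and let $p$ have the form
\eqref{kern}.
\begin{itemize}
\item[1.] For each $\lambda\in\cE(p)$ there is $\mu_\lambda\in\cG(p)$,
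with marginals $\lambda$, such that
$\|\mu_\lambda-\pi_\lambda\gamma_r\|_\Lambda\le\delta_r(\Lambda)$ for
all finite $\Lambda$ and $r<\min\Lambda$.
\item[2.] Every $\mu\in\cG(p)$ has the form
$\int\mu_\lambda\,m(d\lambda)$ with $m\in\cM(\cE(p))$. In particular,
$\cG(p)$ is empty, or a singleton, if and only if $\cE(p)$ is.
\item[3.] If $\theta$ is coalescent, $\lambda\mapsto\mu_\lambda$ is an
affine bijection from $\cE(p)$ onto $\cG(p)$.
\item[4.] If $\theta$ is not coalescent,
$m\mapsto\int\mu_\lambda\,m(d\lambda)$ is an affine bijection from
$\cM(\cE(p))$ onto $\cG(p)$. The extreme points of $\cG(p)$ are then
exactly the laws $\mu_\lambda$, $\lambda\in\cE(p)$.
\end{itemize}
These maps commute with translations.
\end{theorem}

\begin{proof}
1. Lemma \ref{master} with $\bw\sim\pi_\lambda$ gives
$\|\pi_\lambda\gamma_s-\pi_\lambda\gamma_r\|_\Lambda\le\delta_r(\Lambda)$
for $s\le r$. So the laws $\pi_\lambda\gamma_r$ converge in total
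variation on each finite window. Kolmogorov's theorem yields a law
$\mu_\lambda$ with the stated marginals and bound. It depends measurably
on $\lambda$, and the construction commutes with translations.
Compatibility of a law $\mu$ amounts to
$$
\int\varphi(x_n)h\,d\mu=\sum_k\theta_k\int(P_{(k)}\varphi)(x_{n-k})\,h\,d\mu
$$
for bounded measurable $\varphi$ and $h$, with $h$ depending on finitely
many coordinates before $n$. This holds for $\pi_\lambda\gamma_r$ when
$r<n$, and passes to the limit by dominated convergence.

2. Let $\mu^\bx$ be a regular version of $\mu$ conditioned on
$\bigcap_n\cF_n$, and let $\lambda(\bx)$ be its marginals. Conditioning
\eqref{compat} on this $\sigma$-field shows that
$\lambda(\bx)\in\cE(p)$ for $\mu$-a.e.\ $\bx$. Let $\nu^s(\bx)$ be the
marginals of $\gamma_s(\bx,\cdot)$. By backward martingale convergence,
for each bounded measurable $h$,
\begin{equation}\label{mart}
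\gamma_sh(\bx)\to\mu^\bx(h)\quad\mu\text{-a.s.},\qquad s\to-\infty.
\end{equation}

Take $h(\bx)=\prod_{n\in\Lambda}\mathbf 1_{B_n}(x_n)$ and
$r<\min\Lambda$. The walks from $\Lambda$, stopped on entering
$(-\infty,r]$, have countably many possible outcomes $\tau$. Each is a
forest with roots $\cV_r(\tau)$, and different trees use different
variables $U_m$. Therefore
\begin{equation}\label{forest}
\gamma_rh(\bw)=\sum_\tau\PP(\tau)\prod_{v\in\cV_r(\tau)}g_{\tau,v}(w_v)
\end{equation}
with measurable $g_{\tau,v}:G\to[0,1]$. Apply \eqref{mart} to the
countably many functions $g_{\tau,v}(x_v)$. Dominated convergence in
\eqref{forest} then gives
$\pi_{\nu^s(\bx)}\gamma_rh\to\pi_{\lambda(\bx)}\gamma_rh$ a.s. On the
other hand, Lemma \ref{master} for the deterministic boundary condition
$\bx$ gives
$$
|\gamma_sh(\bx)-\pi_{\nu^s(\bx)}\gamma_rh|\le\delta_r(\Lambda).
$$
Letting $s\to-\infty$ and using part 1, we get
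$|\mu^\bx(h)-\mu_{\lambda(\bx)}(h)|\le2\delta_r(\Lambda)$ a.s., for every
$r$. Countably many such $h$ determine a law, so
$\mu^\bx=\mu_{\lambda(\bx)}$ a.s. We may take for $m$ the law of
$\lambda(\bx)$.

3. Let $\mu\in\cG(p)$ have marginals $\lambda$. On the event
$\{|\cV_r|=1\}$ the symbols in $\Lambda$ depend on a single coordinate
of the boundary condition. Since $\mu=\mu\gamma_r$,
$$
\|\mu-\pi_\lambda\gamma_r\|_\Lambda\le\PP(|\cV_r|>1)\to0.
$$
Thus $\mu=\mu_\lambda$, and the inverse of $\lambda\mapsto\mu_\lambda$
is the affine map that takes marginals.

4. Mixtures of compatible laws are compatible, so it remains to show
that $m$ is unique. Fix $n$ and a Borel set $B$. For $r<n$,
$$
\Phi_r^{n,B}(\bx):=\gamma_r(\bx,\{x_n\in B\})=\sum_{v\le r}q_v\,g_v(x_v),
\qquad q_v=\PP(V_r^{(n)}=v),
$$
with $0\le g_v\le1$. By Lemma \ref{decouple} and part 1, the covariance
of $g_v(x_v)$ and $g_{v'}(x_{v'})$ under $\mu_\lambda$ is at most the
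right side of \eqref{cbound}. This is true also for $v=v'$, since
$u_0=1$. For $t\le r$ we have $\sum_vq_vu_{v-t}=u_{n-t}$, and hence
$$
\mathrm{Var}_{\mu_\lambda}(\Phi_r^{n,B})\le\sum_{t\le r}u_{n-t}^2.
$$
By Lemma \ref{coal} this tends to zero. So the backward martingale
$\Phi_r^{n,B}$ converges $\mu_\lambda$-a.s.\ to its mean $\lambda_n(B)$.
Let $B$ range over a countable generating algebra. If
$\mu=\int\mu_\lambda\,m(d\lambda)$, the law of the array
$(\lim_r\Phi_r^{n,B})_{n,B}$ under $\mu$ equals the law of
$(\lambda_n(B))_{n,B}$ under $m$. This determines $m$.
\end{proof}

Parts 1 and 2 did not use $\gcd\cA=1$. If $\gcd\cA=d>1$, the equation
$\cL\lambda=\lambda$ splits into $d$ separate copies of the equation for
the kernel whose lags are divided by $d$. Hence existence and uniqueness
for $p$ are equivalent to the same properties for that kernel.

\section{Recurrence of $G$-stochastic functions and entrance laws}
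\label{sec3}

In this section $G$ is finite or countable, and $|\eta|$ is the mass of
a measure $\eta$. We use the Choquet--Deny theorem in the following form
\cite[Chapter XI]{Feller}: if $(f_s)$ is a probability distribution on
$\N_+$, every bounded solution on $\Z$ of $b_n=\sum_sf_sb_{n-s}$ has
period $\gcd\{s:f_s>0\}$. In particular, a nonnegative solution of
$\cL\eta=\eta$ with bounded mass has $|\eta_n|$ independent of $n$.

Let $R$ be a positive recurrent class of $\hat P$, with invariant law
$\hat\lambda_R$. As in \cite[Section 3]{DP}, fix $o\in R$ and define the
\emph{period}
$$
d_R=\gcd\{s(\ba):P_\ba(o,o)>0\}.
$$
The class is \emph{aperiodic} if $d_R=1$. All words leading from $o$ to
a given $j\in R$ have the same depth modulo $d_R$, as one sees by
continuing them with a fixed word from $j$ to $o$. This splits $R$ into
\emph{cyclic classes} $R_h$, $h\in\Z/d_R\Z$, such that
$$
i\in R_h,\ P_{(k)}(i,j)>0\ \Longrightarrow\ j\in R_{h+k}.
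$$
It follows that $d_R$, and the partition up to rotation, do not depend
on $o$. The numbers $b_h=\hat\lambda_R(R_h)$ satisfy
$b_h=\sum_k\theta_kb_{h-k}$, so they all equal $1/d_R$.

Let $\cC$ be the set of all cyclic classes of all positive recurrent
classes. For $C=R_h\in\cC$ and $\alpha\in\cM(\cC)$ put
$$
\lambda_n^C=d_R\,\hat\lambda_R(\,\cdot\cap R_{h+n}),\qquad
\lambda^\alpha=\sum_{C\in\cC}\alpha_C\lambda^C.
$$
These are entrance laws, and $\alpha_C=\lambda_0^\alpha(C)$. The shift
$S$ acts on them by the \emph{rotation} $R_h\mapsto R_{h-1}$ of $\cC$.

To study a general $\lambda\in\cE(p)$ we record the symbols along one
walk. Let $Q_n^\lambda$ be the law of the sequence
$(T_l,Y_l)_{l\ge0}$ in $\Z\times G$ defined by
\begin{equation}\label{line}
Q_n^\lambda(T_l=t_l,Y_l=y_l,\ 0\le l\le m)
=\lambda_{t_m}(y_m)\prod_{l=1}^m\theta_{k_l}P_{(k_l)}(y_l,y_{l-1}),
\end{equation}
where $t_0=n$ and $k_l=t_{l-1}-t_l\in\cA$. These distributions are
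consistent because $\cL\lambda=\lambda$. Here $(T_l)$ has the law of
$\cT^{(n)}$, and given $(T_l)$ the variable $Y_m$ has law
$\lambda_{T_m}$.

Let $E$ be an event about $(Y_l)$ which is unaffected by deleting the
first term, and set $\lambda^E_n(j)=Q_n^\lambda(Y_0=j,E)$. Then
\eqref{line} remains true if we intersect with $E$ on the left and write
$\lambda^E$ for $\lambda$ on the right. In particular
$\cL\lambda^E=\lambda^E$, so $Q_n^\lambda(E)$ does not depend on $n$. We
denote by $E_\infty$ the event that every state occurs only finitely
often in $(Y_l)$, and put $\kappa(\lambda)=Q_n^\lambda(E_\infty)$.

The next proof uses the familiar reduction of a Markov renewal equation
to a scalar one by regeneration, as in \cite{Als}. Recurrence is not
assumed.

\begin{proposition}\label{tight}
For $\lambda\in\cE(p)$ the following are equivalent:
\begin{itemize}
\item[(a)] $\lambda=\lambda^\alpha$ for some $\alpha\in\cM(\cC)$;
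\item[(b)] the family $\{\lambda_n,n\in\Z\}$ is tight;
\item[(c)] $\kappa(\lambda)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Each $\lambda^C$ is periodic, so (a) implies (b). For finite
$F\subset G$,
$$
\inf_n\lambda_n(F)\le\limsup_{m\to\infty}Q_0^\lambda(Y_m\in F)
\le1-\kappa(\lambda),
$$
so (b) implies (c).

Assume (c). Enumerate $G$, and let $E_o$ be the event that $o$ is the
first state in the enumeration to occur infinitely often. Then
$\lambda=\sum_o\lambda^{E_o}$. It is enough to show that each nonzero
$\eta=\lambda^{E_o}$ is a nonnegative combination of the $\lambda^C$.

Consider the Markov chain on $\Z\times G$ which starts at $(0,o)$ and
moves from $(t,i)$ to $(t+k,j)$ with probability $\theta_kP_{(k)}(i,j)$.
Its second coordinate $Z$ has transition matrix $\hat P$. For $s\ge1$,
let $\phi_s(j)$ be the probability that the chain visits $(s,j)$ no
later than the first return of $Z$ to $o$. Put $b_n=\eta_n(o)$.
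Decomposing $E_o$ according to the first $m\ge1$ with $Y_m=o$, we obtain
\begin{equation}\label{regen}
\eta_n(j)=\sum_{s\ge1}b_{n-s}\,\phi_s(j).
\end{equation}
In particular $b\not\equiv0$ and $b_n=\sum_s\phi_s(o)b_{n-s}$. Taking
the supremum over $n$ shows that $\sum_s\phi_s(o)=1$. Hence $b$ has
period
$$
d=\gcd\{s:\phi_s(o)>0\}=\gcd\{s(\ba):P_\ba(o,o)>0\}.
$$
Let $\bar b>0$ be its mean over a period. Summing \eqref{regen} over $j$
and averaging over $d$ consecutive values of $n$ gives
$\bar b\sum_{s,j}\phi_s(j)\le1$. The double sum is the mean return time
of $Z$ to $o$. So $o$ lies in a positive recurrent class $R$, with
$d_R=d$ and $\sum_s\phi_s(j)=\hat\lambda_R(j)/\hat\lambda_R(o)$.

Label the cyclic classes so that $o\in R_0$. For $j\in R_h$ we have
$\phi_s(j)=0$ unless $s\equiv h$ modulo $d$. Thus \eqref{regen} becomes
$\eta_n(j)=b_{n-h}\hat\lambda_R(j)/\hat\lambda_R(o)$, that is,
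$$
\eta=\frac1{d\,\hat\lambda_R(o)}\sum_{h=0}^{d-1}b_{-h}\,\lambda^{R_h}.
$$
\end{proof}

We now express the existence of non-tight entrance laws directly in
terms of the kernel.

\begin{definition}\label{channel}
A channel is a sequence $\mathbf F=(F_n,n\le0)$ of finite subsets of $G$
such that each state belongs to only finitely many of them. For $r<0$
let
\begin{equation}\label{beta}
\beta_r(\mathbf F)=\sup_{\bw\in G^\Z}
\PP\big(X_m^{r,\bw}\in F_m\text{ for all }m\in\cT^{(0)},\ m>r\big).
\end{equation}
The channel is open if $\inf_r\beta_r(\mathbf F)>0$.
\end{definition}

For instance, if $\cA=\{1\}$ and $I_F$ is the diagonal matrix of the
indicator of $F$, then
$\beta_r(\mathbf F)=\|\hat PI_{F_{r+1}}\cdots\hat PI_{F_0}\mathbf 1\|_\infty$.
If $G$ is finite, the sets $F_n$ are eventually empty and no channel is
open.

\begin{proposition}\label{open}
There is an open channel if and only if $\kappa(\lambda)>0$ for some
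$\lambda\in\cE(p)$.
\end{proposition}

\begin{proof}
Let $\kappa=\kappa(\lambda)>0$ and identify $G$ with a subset of $\N_+$.
For $n\le0$ choose $L_n$ with $\lambda_n(\{i:i>L_n\})<2^n\kappa/6$. For
$i\in G$ choose $n_i<0$ with
$$
Q_0^\lambda\big(E_\infty\cap\{T_l\le n_i\text{ and }Y_l=i
\text{ for some }l\}\big)<2^{-i}\kappa/3.
$$
The sets $F_n=\{i\in G:i\le L_n,\ n_i<n\}$ form a channel, and
$$
Q_0^\lambda(Y_l\in F_{T_l}\text{ for all }l)\ge\kappa/3.
$$
If $\bw\sim\pi_\lambda$, the sites and symbols of $\bX^{r,\bw}$ along
$\cT^{(0)}$, down to $V_r^{(0)}$, have the law prescribed by
\eqref{line}. Therefore $\beta_r(\mathbf F)\ge\kappa/3$ for every $r$.

Conversely, suppose that for each $r$ there is $\bw^r$ making the
probability in \eqref{beta} at least $c>0$. For $r<n\le0$ define
$$
\eta_n^r(j)=\PP\big(X_n^{r,\bw^r}=j,\
X_m^{r,\bw^r}\in F_m\text{ for all }m\in\cT^{(n)},\ m>r\big).
$$
This is a measure on $F_n$ of mass at most one, and $|\eta_0^r|\ge c$.
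Conditioning on $K_n$ gives, for $j\in F_n$,
$$
0\le\eta_n^r(j)-\sum_{k<n-r}\theta_k(\eta_{n-k}^rP_{(k)})(j)
\le\sum_{k\ge n-r}\theta_k.
$$
Choose a subsequence $r\to-\infty$ along which every $\eta_n^r$
converges pointwise, to $\eta_n$ say. Put $\eta_n=0$ for $n>0$. Since
the sets $F_n$ are finite,
\begin{equation}\label{killed}
\eta_n=\mathbf 1_{F_n}(\cL\eta)_n\quad(n\le0),\qquad
|\eta_n|\le1,\qquad|\eta_0|\ge c.
\end{equation}
Thus $\eta\le\cL\eta$, and $\cL^m\eta$ increases to a solution $\zeta$
of $\cL\zeta=\zeta$ with $|\zeta_n|\le1$. Its mass is a constant
$z\in[c,1]$. So $\lambda=\zeta/z$ is an entrance law with
$\lambda\ge\eta$. Iterating \eqref{killed} $m$ times and comparing with
\eqref{line}, we find
$$
Q_0^\lambda(Y_l\in F_{T_l},\ 0\le l\le m)\ge|\eta_0|\ge c
$$
for every $m$. A sequence which stays in a channel forever belongs to
$E_\infty$. Hence $\kappa(\lambda)\ge c$.
\end{proof}

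\section{Main results}\label{sec4}

We can now extend the uniqueness theorem of \cite{DP} to countable
alphabets.

\begin{theorem}\label{main}
Let $G$ be finite or countable and let $p$ have the form \eqref{kern}.
\begin{itemize}
\item[1.] A compatible law exists if and only if $\hat P$ has a positive
recurrent class or some channel is open.
\item[2.] Uniqueness holds if and only if $\hat P$ has exactly one
positive recurrent class $R$, this class is aperiodic, and no channel is
open. The single-site marginals of the compatible law are then equal to
$\hat\lambda_R$.
\item[3.] Suppose that no channel is open. If $\theta$ is coalescent,
$\cG(p)$ is affinely isomorphic to $\cM(\cC)$, with extreme points
$\mu_{\lambda^C}$, $C\in\cC$. Otherwise it is affinely isomorphic to
$\cM(\cM(\cC))$, with extreme points $\mu_{\lambda^\alpha}$,
$\alpha\in\cM(\cC)$.
\end{itemize}
\end{theorem}

\begin{proof}
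If no channel is open, Propositions \ref{tight} and \ref{open} show that
$\alpha\mapsto\lambda^\alpha$ is an affine bijection from $\cM(\cC)$
onto $\cE(p)$. This set is nonempty if and only if $\cC$ is. It is a
singleton if and only if $|\cC|=1$, which means that there is one
positive recurrent class and it is aperiodic.

If some channel is open, the same propositions give an entrance law
$\lambda$ which is not tight. It cannot be constant, so $\lambda$ and
$S\lambda$ are distinct elements of $\cE(p)$. All three statements now
follow from Theorem \ref{struct}.
\end{proof}

For finite $G$ the positive recurrent classes are the closed classes and
no channel is open. So part 2 reduces to Theorems 2 and 4 of \cite{DP},
while part 3 describes $\cG(p)$ in all the cases where those theorems
give non-uniqueness. When open channels exist, Theorem \ref{struct}
still applies, but we do not give an explicit list of the non-tight
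entrance laws. They do not contribute to stationary laws.

\begin{theorem}\label{stat}
Let $G$ be finite or countable. If $\theta$ is coalescent, the
stationary compatible laws are the $\mu_\lambda$ with $\lambda$ constant
and equal to an invariant law of $\hat P$. Otherwise they are the
mixtures $\int\mu_{\lambda^\alpha}\,m(d\alpha)$ with
$m\in\cM(\cM(\cC))$ invariant under rotation.

Consequently, a stationary compatible law exists if and only if $\hat P$
has a positive recurrent class. There is exactly one if and only if
there is exactly one such class and, in addition, this class is
aperiodic or $\theta$ is coalescent.
\end{theorem}

\begin{proof}
The coalescent case follows from part 3 of Theorem \ref{struct}, since
the invariant laws of $\hat P$ are the mixtures of the $\hat\lambda_R$.

In the other case, part 4 shows that $\int\mu_\lambda\,m(d\lambda)$ is
stationary if and only if $m$ is invariant under $S$. The barycentre
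$\bar\lambda$ of such an $m$ is a constant entrance law, hence tight.
Since \eqref{line} is linear in $\lambda$,
$$
\int\kappa(\lambda)\,m(d\lambda)=\kappa(\bar\lambda)=0.
$$
By Proposition \ref{tight}, $m$ is carried by the $\lambda^\alpha$.

It remains to count the rotation invariant measures on $\cM(\cC)$. There
is none if $\cC$ is empty, and one if $|\cC|=1$. Each positive recurrent
class $R$ provides the measure which is uniform on the points
$\delta_{R_h}$, and also the point mass at their average. These two
differ when $d_R>1$, and different classes provide different measures.
\end{proof}

Here is an example showing that \cite[Corollary 1]{DP} needs the
assumption of coalescence. Let $G=\{-1,1\}$, let $P_{(k)}$ be
multiplication by $(-1)^k$, and let $\theta_k$ be proportional to
$k^{-5/4}$. The $G$-stochastic function is irreducible with period $2$,
and $\theta$ is not coalescent by \cite[Proposition 2]{HS}. For
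$a\in[-1,1]$, the measures $\lambda_n$ with mean $(-1)^na$ form an
entrance law; call $\mu^a$ the corresponding compatible law. Then
$\frac12(\mu^a+\mu^{-a})$ is stationary, and under it $x_0x_n$ has mean
$$
(-1)^n\big(c_n+(1-c_n)a^2\big),\qquad c_n=c(\{0,n\})\to0.
$$
So there is a continuum of stationary compatible laws. The argument in
\cite{DP} applies to a general stationary boundary condition an estimate
that was proved for one with independent coordinates.

Open channels are also invisible from boundary conditions with finitely
many values. This gives the counterpart of the ergodic theorem for
countable Markov chains.

\begin{corollary}
Suppose that $G$ is a single positive recurrent class, aperiodic, with
invariant law $\hat\lambda$. If $\bw$ takes finitely many values, then
$\|\gamma_s(\bw,\cdot)-\mu_{\hat\lambda}\|_\Lambda\to0$ as
$s\to-\infty$, for every finite $\Lambda$.
\end{corollary}

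\begin{proof}
There is a constant $A$ with $\delta_{w_n}\le A\hat\lambda$ for all $n$.
By induction the marginals $\nu^s$ of $\bX^{s,\bw}$ satisfy
$\nu_n^s\le A\hat\lambda$. By dominated convergence, each pointwise
limit of $\nu^s$ along a subsequence is a tight entrance law, and
Proposition \ref{tight} identifies it with $\hat\lambda$. Thus
$\nu_n^s\to\hat\lambda$ in total variation for each $n$. Conditioning on
$\cV_r$, we get
$\|\pi_{\nu^s}\gamma_r-\pi_{\hat\lambda}\gamma_r\|_\Lambda\to0$ for fixed
$r$. By Lemma \ref{master} and Theorem \ref{struct}, the upper limit of
$\|\gamma_s(\bw,\cdot)-\mu_{\hat\lambda}\|_\Lambda$ is at most
$2\delta_r(\Lambda)$. Now let $r\to-\infty$.
\end{proof}

\section{Positive recurrence and non-uniqueness}\label{sec5}

The criterion of Theorem \ref{main} quantifies over all channels. We
show that a quantifier of this kind is unavoidable. Fix $\theta$ and a
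countably infinite $G$. With entrywise convergence, the $G$-stochastic
functions on $\cA$ form the Polish space $\cM(G)^{\cA\times G}$.
Irreducibility, aperiodicity, positive recurrence and Doeblin conditions
define Borel subsets of it. So does any condition built from the entries
by countably many sums, products, suprema and limits.

A \emph{tree} is a set of finite sequences of integers which is closed
under taking initial segments. We need two facts from descriptive set
theory. The trees without an infinite branch form a complete coanalytic
set, which is therefore not Borel \cite[Theorem 27.1]{Kechris}. For a
Borel subset of a product of Polish spaces, the points whose section is
a singleton form a coanalytic set \cite[Theorem 18.11]{Kechris}.

\begin{theorem}\label{nonborel}
For every $\theta$, the $G$-stochastic functions for which uniqueness
holds form a complete coanalytic set. Moreover, there is a continuous
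map from trees to $G$-stochastic functions with these properties:
\begin{itemize}
\item[1.] all entries of all $P_{(k)}$ are positive, and $G$ is an
aperiodic positive recurrent class;
\item[2.] uniqueness holds if and only if the tree has no infinite
branch.
\end{itemize}
Hence no Borel condition is equivalent to uniqueness, even among the
$G$-stochastic functions with property 1.
\end{theorem}

\begin{proof}
The pairs $(P_{(\cdot)},\lambda)$ with $\cL\lambda=\lambda$ form a Borel
set. By Theorem \ref{struct}, uniqueness is therefore a coanalytic
property. It remains to construct the map.

Identify $G$ with the set of finite sequences of integers. Let $\ell(v)$
be the length of $v\in G$, and for $k\le\ell(v)$ let $v^{(k)}$ be $v$
with its last $k$ terms removed. Fix a strictly positive $\nu\in\cM(G)$
with $\sum_v\nu(v)\ell(v)<\infty$. Given a tree $\mathsf T$, put
$$
B_{(k)}(v,\cdot)=
\begin{cases}
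(1-2^{-\ell(v)})\,\delta_{v^{(k)}}&\text{if }v\in\mathsf T,\ \ell(v)\ge k,\\
0&\text{otherwise,}
\end{cases}
$$
and
$$
P_{(k)}(v,\cdot)=B_{(k)}(v,\cdot)+(1-B_{(k)}(v,G))\,\nu.
$$
Row $v$ depends on $\mathsf T$ only through whether $v\in\mathsf T$, so
the map is continuous. All entries are positive, which gives
irreducibility and aperiodicity.

Let $\hat B=\sum_k\theta_kB_{(k)}$ and $\sigma=\sum_{m\ge0}\nu\hat B^m$.
Each step of $\hat B$ shortens the sequence, so
$|\sigma|\le\sum_v\nu(v)(\ell(v)+1)<\infty$. From
$\sigma=\nu+\sigma\hat B$ we obtain
$$
\sigma\hat P=\sigma\hat B+(|\sigma|-|\sigma\hat B|)\,\nu=\sigma.
$$
Thus $\hat P$ is positive recurrent.

Suppose that $\mathsf T$ has an infinite branch. For $n\le0$ let $w_n$
be its initial segment of length $-n$, and let $F_n=\{w_n\}$. If
$t<t+k\le0$, then $P_{(k)}(w_t,w_{t+k})\ge1-2^t$. Conditioning on
$\cT^{(0)}$ gives
$\beta_r(\mathbf F)\ge\prod_{l\ge1}(1-2^{-l})>0$ for every $r$. The
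channel is open and uniqueness fails.

Suppose that $\mathsf T$ has no infinite branch, and let
$\lambda\in\cE(p)$. Let $\cL_B$ be defined like $\cL$, with $B_{(k)}$ in
place of $P_{(k)}$. Then
$$
(\cL_B\lambda)_n\le\lambda_n\le(\cL_B\lambda)_n+\nu.
$$
By the first inequality, $\cL_B^m\lambda$ decreases to some $\eta$, and
$\cL_B\eta=\eta$ by dominated convergence. Iterating the second gives
$\lambda_n\le\eta_n+\sigma$. If $\eta_n(v)>0$, there are $k$ and a
proper extension $v'\in\mathsf T$ of $v$ with $\eta_{n-k}(v')>0$.
Repeating this step would produce an infinite branch, so $\eta=0$. Hence
$\lambda$ is tight, and Proposition \ref{tight} gives
$\lambda_n=\sigma/|\sigma|$ for all $n$. Uniqueness follows from Theorem
\ref{struct}.
\end{proof}

The construction relies on states which are entered with substantial
probability from infinitely many others. When this is excluded, channels
can be replaced by single states.

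\begin{proposition}
Suppose that $P_{(k)}(i,j)\to0$ as $i\to\infty$, for all $k$ and $j$.
Then no channel is open if and only if, for every $o\in G$,
\begin{equation}\label{firstvisit}
\inf_{r<0}\ \sup_\bw\ \PP\big(X_0^{r,\bw}=o,\
X_m^{r,\bw}\ne o\text{ for all }m\in\cT^{(0)},\ r<m<0\big)=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $H_o=\{Y_0=o,\ Y_l\ne o\text{ for all }l\ge1\}$. If
$\kappa(\lambda)>0$, then with positive probability some state has a
last occurrence in $(Y_l)$. After shifting $\lambda$, we get
$Q_0^\lambda(H_o)>0$ for some $o$. Taking $\bw\sim\pi_\lambda$ shows
that \eqref{firstvisit} fails.

Conversely, if \eqref{firstvisit} fails, repeat the second half of the
proof of Proposition \ref{open} with $F_0=\{o\}$ and
$F_n=G\setminus\{o\}$ for $n<0$. Since the columns of $P_{(k)}$ vanish
at infinity, pointwise convergence is enough to obtain \eqref{killed}.
We get $\lambda\in\cE(p)$ with $Q_0^\lambda(H_o)>0$. But for a cyclic
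class $C\subset R$, \eqref{line} shows that the law of $(Y_l)$ under
$Q_0^{\lambda^C}$ is at most $d_R$ times that of the stationary time
reversal of $\hat P$ on $R$. The latter chain is recurrent, so
$Q_0^{\lambda^C}(H_o)=0$. Thus $\lambda$ is not of the form
$\lambda^\alpha$, and Propositions \ref{tight} and \ref{open} give an
open channel.
\end{proof}

\section{A result with $G$ arbitrary}\label{sec6}

We return to a standard Borel alphabet. Let $M_0$ be the identity kernel
and, for $t\ge1$, let $M_t=\sum_{\ba:s(\ba)=t}\theta_\ba P_\ba$. We
write $\wedge$ for the minimum of two measures.

\medskip\noindent{\bf Hypothesis O.} There are integers $t\ge0$,
$q\ge1$ and a number $\varepsilon>0$ such that the measure
$M_t(x,\cdot)\wedge M_{t+q}(x,\cdot)$ has mass at least $\varepsilon$,
for every $x\in G$.

\medskip

This compares two depths from the same starting symbol, whereas a
Doeblin condition compares different starting symbols. It holds, for
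example, as soon as $P_\ba=P_{\mathbf b}$ for two words of different
depths. It also follows from Hypothesis D of \cite{DP}, which requires a
state $o$ and words $\mathbf b_i$ of a common depth $t$ with
$\inf_iP_{\mathbf b_i}(i,o)>0$. Indeed, there are finitely many words of
depth $t$, so $\inf_iM_t(i,o)>0$; and
$M_{t+k}\ge\theta_kP_{(k)}M_t$ for $k\in\cA$.

The proof below adapts the binomial argument used for the zero-two law
\cite{OS,Foguel}. For a single positive matrix, a related condition for
translation invariance was given by Kesten \cite{Kesten}.

\begin{theorem}\label{overlap}
Under Hypothesis O every entrance law satisfies $S^q\lambda=\lambda$. A
compatible law exists if and only if $\hat P$ has an invariant law.
Uniqueness holds if and only if there is exactly one invariant law for
the Markov chain on $(\Z/q\Z)\times G$ which moves from $(h,x)$ by
drawing $k\sim\theta$ and $y\sim P_{(k)}(x,\cdot)$, and going to
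$(h+k,y)$.

If $G$ is countable, no channel is open. Uniqueness then holds if and
only if $\hat P$ has exactly one positive recurrent class and this class
is aperiodic.
\end{theorem}

\begin{proof}
We work with bounded sequences of signed measures, normed by the
supremum over $n$ of the total variation norm. Put $N=t+q$ and
$\mathcal K=(N+1)^{-1}\sum_{m=0}^N\cL^m$. Then
$$
(\mathcal K\eta)_n=\sum_{j\ge0}\eta_{n-j}L_j,
$$
where the $L_j$ are positive kernels. Their masses $L_j(x,G)$ do not
depend on $x$ and add up to one. A word of depth at most $N$ has length
at most $N$, so $L_j=M_j/(N+1)$ for $j\le N$.

The minimum of two kernels on a standard Borel space is a kernel. Let
$B(x,\cdot)$ be $M_t(x,\cdot)\wedge M_{t+q}(x,\cdot)$, rescaled to have
mass $\rho/2$, where $\rho=2\varepsilon/(N+1)$. Then $B\le L_t$ and
$B\le L_{t+q}$. We can therefore write
$$
\mathcal K=\mathcal BH+\mathcal U,\qquad H=\tfrac12(I+S^q),\qquad
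(\mathcal B\eta)_n=2\eta_{n-t}B.
$$
The operator $\mathcal U$ has the same form as $\mathcal K$, with
positive kernels whose masses are constant in $x$ and add up to
$1-\rho$. Hence $\|\mathcal B\|\le\rho$ and $\|\mathcal U\|\le1-\rho$,
and both operators commute with $S$. Moreover
$$
\|H^j(I-S^q)\|\le2^{-j}\sum_i\Big|\binom ji-\binom j{i-1}\Big|
=2^{1-j}\binom j{\lfloor j/2\rfloor}=:e_j,
$$
and $e_j\to0$. An entrance law satisfies $\mathcal K\lambda=\lambda$.
Expanding $\mathcal K^m$ and moving the factors $H$ to the right, we
obtain
$$
\|(I-S^q)\lambda\|=\|\mathcal K^m(I-S^q)\lambda\|
\le\sum_{j=0}^m\binom mj\rho^j(1-\rho)^{m-j}e_j.
$$
The right side tends to zero as $m\to\infty$, so $S^q\lambda=\lambda$.

Averaging an entrance law over a period gives an invariant law of
$\hat P$, and such a law is a constant entrance law. Since $\gcd\cA=1$,
every invariant law $\sigma$ of the chain on $(\Z/q\Z)\times G$ has a
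uniform first marginal. The formula
$\lambda_n=q\,\sigma(\{n\}\times\cdot)$ is then a bijection between
these laws and the entrance laws of period $q$. Theorem \ref{struct}
gives the statements on existence and uniqueness.

If $G$ is countable, periodic entrance laws are tight. The last claims
follow from Propositions \ref{tight} and \ref{open} and Theorem
\ref{main}.
\end{proof}

We conclude with the models in which the noise does not depend on the
lag. These include the original mixture transition distribution model
\cite{BR} and the linear additive Markov processes of \cite{KRST}.

\begin{corollary}
Let $G$ be a standard Borel space, let $|\cA|\ge2$, and let $P_{(k)}=P$
for all $k\in\cA$. Put $q=\gcd\{k-l:k,l\in\cA\}$. Then
$\lambda\mapsto\lambda_0$ is a bijection from $\cE(p)$ onto the set of
invariant laws of $P^q$. In particular, uniqueness holds if and only if
$P^q$ has exactly one invariant law.
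\end{corollary}

\begin{proof}
We have $M_k\ge\theta_kP$ for $k\in\cA$. So Hypothesis O holds with the
depths $l$ and $k$, for any $l<k$ in $\cA$. Every entrance law has all
the periods $k-l$, hence period $q$. The elements of $\cA$ are congruent
modulo $q$ to some $a$, which is coprime to $q$. For sequences of period
$q$ the equation $\cL\lambda=\lambda$ reads $\lambda_n=\lambda_{n-a}P$.
Its solutions are given by $\lambda_{ja}=\lambda_0P^j$, $0\le j<q$, with
$\lambda_0P^q=\lambda_0$.
\end{proof}

Thus, if $\cA$ contains two consecutive integers, uniqueness for such a
model is equivalent to $P$ having exactly one invariant law. The
assumption $|\cA|\ge2$ cannot be dropped, as Theorem \ref{nonborel} with
$\cA=\{1\}$ shows.

\end{document}
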